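\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{On the conductor of an exceptional cyclic field of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freitas, Kraus and Siksek proved that, for each prime $\ell \ne 3$, the number $1$ is a sum of two units in only finitely many cyclic fields of degree $\ell$. We give a short proof of their theorem, including its explicit form, by raising the unit equation to the $p$-th power for each prime $p$ dividing the conductor. The argument makes no use of prime ideals or ramification.
\end{abstract}

\keywords{Unit equation, exceptional units, conductor, Wendt's determinant}
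\subjclass[2020]{Primary 11R20}

\maketitle

\section{Introduction}

For a number field $F$ with ring of integers $\OO_F$, the \textbf{unit equation} is
\begin{equation}\label{eqn:unit}
\lambda+\mu=1, \qquad \lambda,\ \mu \in \OO_F^\times .
\end{equation}
Its set of solutions is finite by work of Siegel \cite{Siegel}. Following Nagell, one calls $F$ \textbf{exceptional} when this set is non-empty.

Which fields are exceptional? Nagell settled the question in unit rank at most~$1$, and produced infinitely many exceptional cyclic cubic fields; see \cite[Section~1]{FKS} for an account of his work. Local obstructions were found more recently by Triantafillou \cite{Tri}, from the complete splitting of $3$, and by Freitas, Kraus and Siksek \cite{FKSZp}, \cite{FKSlocal}, from totally ramified primes. Khawaja and Siksek \cite{KS} show that the exceptional fields have density zero among cubic fields ordered by absolute discriminant.

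This note gives a simpler proof of the following theorem from \cite{FKS}. A number field is \textbf{cyclic} if it is Galois over $\Q$ with cyclic group.

\begin{theorem}[Freitas, Kraus and Siksek]\label{thm:finite}
For each prime $\ell \ne 3$, the set of exceptional cyclic fields of degree $\ell$ is finite.
\end{theorem}

Nagell's cubic fields show that $\ell=3$ has to be excluded. To state the explicit form of the theorem, put $\zeta_n=\exp(2\pi i/n)$. By the Kronecker--Weber theorem, a cyclic field $F$ lies in some $\Q(\zeta_n)$, and the least such $n$ is its \textbf{conductor} $N_F$. We denote the discriminant of $F$ by $\Delta_F$, and for a prime $\ell$ we set
\[
R_\ell=\Res\bigl(X^{2\ell}-1,\,(X-1)^{2\ell}-1\bigr),
\qquad
S_\ell=\{p \text{ prime} \,:\, p \mid R_\ell,\ p \equiv 1 \bmod \ell\}.
\]

\begin{theorem}[Freitas, Kraus and Siksek]\label{thm:explicit}
For each prime $\ell \ge 5$ the integer $R_\ell$ is non-zero, and every exceptional cyclic field $F$ of degree $\ell$ satisfies
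\[
N_F=\prod_{p \in T} p, \qquad \Delta_F=\prod_{p \in T} p^{\ell-1}
\]
for some non-empty $T \subseteq S_\ell$.
\end{theorem}

This leaves a computable finite list of fields in each degree. For $\ell=5$ the list is examined by machine in \cite{FKS}, and only $\Q(\zeta_{11})^+$ turns out to be exceptional. We do not revisit that computation.

The proof in \cite{FKS}, which is the only earlier one we know, is organized around the ramified primes. These are shown to be totally ramified, and reduction modulo the prime ideal above each of them shows that it divides $R_\ell$. A theorem from class field theory identifies them with the prime divisors of $N_F$, and two further lemmas determine the shape of $N_F$. Minkowski's theorem gives $T \ne \emptyset$, and the formula for the tame different gives $\Delta_F$.

We start instead from a prime $p$ dividing $n=N_F$, and use the group
\[
H=\Gal\bigl(\Q(\zeta_n)/\Q(\zeta_n^p)\bigr).
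\]
It maps onto $\Gal(F/\Q)$, it fixes $p$-th powers in $\Z[\zeta_n]$ modulo $p$, and its order is $p$ or $p-1$. These three observations give $p \mid R_\ell$, $p^2 \nmid n$ and $p \equiv 1 \pmod{\ell}$ in a single step (Lemma~\ref{lem:main}). There is then no need for ramification theory, for the comparison of the conductor with the ramified primes, or for Minkowski's theorem. The case $\ell=2$, which \cite{FKS} quotes from Nagell, is covered by the same argument.

As in \cite{FKS}, we take the existence of the conductor for granted. We also use the standard facts that $\Q(\zeta_n)$ has Galois group $(\Z/n\Z)^\times$ and ring of integers $\Z[\zeta_n]$; see \cite[Chapter~2]{Wash}. Section~\ref{sec:disc} is needed only for the formula for $\Delta_F$, and the reader may go straight to Section~\ref{sec:main}.

\bigskip

\noindent\textbf{Remark.}
The idea of comparing a norm with an $\ell$-th power, and then eliminating the unit by means of $R_\ell$, belongs to Freitas, Kraus and Siksek, who also use the degrees of cyclotomic extensions to restrict the conductor. Taking $p$-th powers modulo $p$ in a cyclotomic ring is an old device, familiar from Kummer's work on Fermat's Last Theorem \cite[Chapter~1]{Wash}. Our contribution is to notice that this device lets one run both arguments together on the group $H$. Lemmas~\ref{lem:disc} and~\ref{lem:res} are known, and are proved here for completeness.

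\section{Discriminants of Cyclic Fields of Prime Degree}\label{sec:disc}

The next lemma does not involve the unit equation. It is an immediate case of the conductor--discriminant formula \cite[Theorem~3.11]{Wash}, but we avoid that formula by giving the classical computation with Gaussian periods. We use the fact \cite[Lemma~4.8]{Wash} that, for a primitive Dirichlet character $\psi$ modulo $n$, the Gauss sum $\sum_{a \bmod n} \psi(a)\zeta_n^a$ has absolute value $\sqrt{n}$.

\begin{lemma}\label{lem:disc}
If $F$ is cyclic of odd prime degree $\ell$ and has squarefree conductor $n$, then $\Delta_F=n^{\ell-1}$.
\end{lemma}

\begin{proof}
For $p$ prime, the primitive $p$-th roots of unity span $\Z[\zeta_p]$ and have sum $-1$. Taking products over $p \mid n$, we see that the $\varphi(n)$ primitive $n$-th roots of unity form a $\Z$-basis of $\Z[\zeta_n]$ and have sum $\pm 1$. Let $r : (\Z/n\Z)^\times \to G=\Gal(F/\Q)$ be the restriction map. The elements of $\Z[\zeta_n]$ fixed by $\ker r$ make up $\OO_F$, which therefore has the $\Z$-basis
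\[
\eta_\sigma=\sum_{r(a)=\sigma} \zeta_n^a \qquad (\sigma \in G).
\]
Let $M$ be the matrix with entries $\tau^{-1}(\eta_\sigma)=\eta_{\tau^{-1}\sigma}$ for $\tau,\sigma \in G$. A Galois field of odd degree is real, so $\Delta_F=\lvert \det M \rvert^2$. The $\ell$ characters $\chi$ of $G$ form a basis of eigenvectors for $M$, with eigenvalues
\[
\sum_{\sigma \in G} \chi(\sigma)\eta_\sigma=\sum_{a \in (\Z/n\Z)^\times} \chi(r(a))\,\zeta_n^a .
\]
For $\chi=1$ this is $\pm 1$. Any other $\chi$ is injective, and $r$ does not factor through a proper divisor of the conductor $n$. Hence $\chi \circ r$ is primitive, and these $\ell-1$ eigenvalues have absolute value $\sqrt{n}$.
\end{proof}

\section{The Unit Equation and the Conductor}\label{sec:main}

The integer $R_\ell$ is Wendt's determinant of order $2\ell$, and the following is a special case of a congruence of Helou and Terjanian \cite{HT}. The factorization used in the proof also appears in \cite{FKS}.

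\begin{lemma}\label{lem:res}
For every prime $\ell$ we have $R_\ell \equiv -3 \pmod{\ell}$.
\end{lemma}

\begin{proof}
Modulo $\ell$, the roots of $X^{2\ell}-1 \equiv (X-1)^\ell(X+1)^\ell$ are $1$ and $-1$, each taken $\ell$ times. At these points $(X-1)^{2\ell}-1$ has the values $-1$ and $4^\ell-1$. Hence $R_\ell \equiv (1-4^\ell)^\ell \equiv -3 \pmod{\ell}$.
\end{proof}

\begin{lemma}\label{lem:main}
Let $F$ be an exceptional cyclic field of prime degree $\ell \ne 3$ and conductor $n$. Then every prime $p \mid n$ satisfies
\[
p \mid R_\ell, \qquad p^2 \nmid n, \qquad p \equiv 1 \pmod{\ell}.
\]
\end{lemma}

\begin{proof}
Put $\zeta=\zeta_n$ and $H=\Gal(\Q(\zeta)/\Q(\zeta^p))$. By the minimality of $n$, the group $H$ acts non-trivially on $F$. As $\ell$ is prime, $H$ maps onto $\Gal(F/\Q)$.

We work modulo $p\Z[\zeta]$. Let $x \in \OO_F^\times$ and write $x=\sum a_i\zeta^i$ with $a_i \in \Z$. Then $x^p \equiv \sum a_i \zeta^{ip}$, and the right-hand side is fixed by $H$. So every conjugate of $x^p$ is congruent to $x^p$, and
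\[
(x^p)^{2\ell} \equiv \Norm_{F/\Q}(x^p)^2=1 .
\]
Apply this to both terms of a solution $(\lambda,\mu)$ of \eqref{eqn:unit}. Since $\lambda^p+\mu^p \equiv 1$, both $X^{2\ell}-1$ and $(X-1)^{2\ell}-1$ vanish modulo $p$ at $X=\lambda^p$. Their resultant is a $\Z[X]$-linear combination of them, so $R_\ell \in p\Z[\zeta] \cap \Z=p\Z$.

In particular $p \ne \ell$, by Lemma~\ref{lem:res}. But $\ell$ divides $\#H=\varphi(n)/\varphi(n/p)$, which equals $p$ if $p^2 \mid n$ and $p-1$ otherwise. Hence $p^2 \nmid n$ and $\ell \mid p-1$.
\end{proof}

\section{Proof of Theorems~\ref{thm:finite} and~\ref{thm:explicit}}

Fix a prime $\ell \ne 3$. Lemma~\ref{lem:res} gives $R_\ell \ne 0$. Let $F$ be an exceptional cyclic field of degree $\ell$, and let $T$ be the set of prime divisors of $N_F$. This set is non-empty because $F \ne \Q$. By Lemma~\ref{lem:main},
\[
T \subseteq S_\ell, \qquad N_F=\prod_{p \in T} p .
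\]
Thus $N_F \mid R_\ell$, and $F$ is one of the finitely many subfields of $\Q(\zeta_{\lvert R_\ell \rvert})$. This proves Theorem~\ref{thm:finite}. For $\ell \ge 5$, Lemma~\ref{lem:disc} gives $\Delta_F=N_F^{\ell-1}$, which proves Theorem~\ref{thm:explicit}. \qed

\end{document}
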